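# Fluctuations of Growing Networks: Exact Solution for the Whole Connectivity Histogram

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the joint generating function of the numbers $N_q$ of sites with $q$ incoming links in a growing network with initial attractiveness. For any number $m$ of links per step, its growth rate is the logarithm of a power mean, of order $-1/m$, of single-site generating functions. The known distribution $P(q)$ is the first derivative of this formula, and the full formula gives all large deviations of the histogram. If the links are placed in turn, it holds near the origin with a remainder bounded uniformly in time and in the connectivities involved. We deduce a sharp Poisson approximation of the counts and a Gaussian law for the number of distinct connectivities.

---

Preferential linking [1] is the standard explanation of power laws in growing networks. Dorogovtsev, Mendes and Samukhin [2] gave each site an initial attractiveness and found the stationary connectivity distribution $P(q)$ exactly. This is the limit of an average, $\mathbb E N_q/t$, where $N_q$ counts the sites with $q$ incoming links in a network of $t$ sites. An observed network is a single realization, so one needs the law of the histogram $(N_0,N_1,\dots)$ itself.

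In various versions of the model, the average is well understood [3,4]. Its total variation distance from $P$ was bounded by $O(\ln t/t)$ [5] and recently by $O(1/t)$ [6]. Concentration of $N_q$ at growing $q$ is proved in [4,7]. At fixed $q$ the counts are jointly Gaussian in the limit, with a covariance given for general $m$ as a multiple alternating sum [8]. Gaussian limits for tail statistics were obtained by Wang [6].

The results we know beyond the Gaussian order concern one link per step. There is a large deviation principle for paths of the histogram [9], and the cumulant generating function of the number of leaves is explicit [10,11]. At large $q$, Krapivsky and Redner [12] treated the $N_q$ as independent Poisson variables. They left open the justification of this assumption, and the reason for the Gaussian fluctuations they observed in the number of distinct connectivities.

In this letter we obtain the generating function of the whole histogram for every $m$, Eqs. (3), (8) and (12). We then use it to answer both questions of [12], Eqs. (15) and (19).

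We use the model of [2]. Fix an integer $m\ge1$ and $a>0$, and put
$$A=ma,\qquad \beta=\frac1{1+a},\qquad \gamma=2+a .$$
At time $1$ there is one site, with connectivity $m$. In step $s\to s+1$, $m$ links are distributed among the $s$ sites, and then a site of connectivity $0$ is added. A site of connectivity $q$ has attractiveness $q+A$, so the total at time $s$ is $W_s=(m+A)s$. Each link chooses a site with probability proportional to attractiveness.

Under the *simultaneous* rule, that of [2], the $m$ choices are independent. Under the *sequential* rule, used in [6,8], attractiveness is updated after each link. The rules coincide for $m=1$.

Write $(A)_q=A(A+1)\cdots(A+q-1)$. The solution of [2] for a site born at time $ut$, and for the whole network, is
$$p_q(u)=\frac{(A)_q}{q!}\,u^{\beta A}(1-u^\beta)^q,\qquad P(q)=\int_0^1p_q\,du=\frac{c_*\,\Gamma(q+A)}{\Gamma(q+A+\gamma)},\tag{1}$$
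where $c_*=(1+a)\Gamma(A+1+a)/\Gamma(A)$. We study
$$Z_t(z)=\mathbb E\prod_q z_q^{N_q(t)}\tag{2}$$
and compare it with
$$\Lambda(z)=-m\ln\int_0^1 g(u)^{-1/m}\,du,\qquad g(u)=\sum_q z_q\,p_q(u).\tag{3}$$
The letters $c,C$ denote positive constants that may change from line to line. They depend only on $m$, $a$ and parameters held fixed in the argument at hand.

We first relate the two rules, using the familiar copying form of the model. Each link chooses a parent, either a site (weight $A$) or an earlier link (weight $1$). The initial links have the first site as parent. The connectivity of a site is then the number of links in its tree.

Under the simultaneous rule, a link cannot choose a parent from its own step. Number the links of step $s$ by $i=0,\dots,m-1$, and mark link $i$ independently with probability $i/(W_s+i)$. Give each marked link a new parent, uniform among the $i$ preceding links of its step. This produces the sequential rule.

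The number $K_t$ of marks is a sum of independent indicators. It has mean $O(\ln t)$ and is independent of the simultaneous network. Changing one parent moves one subtree, so the two networks have different connectivities at no more than $2K_t$ sites. If $c\le z_q\le1/c$ for all $q$, it follows that
$$\Pr(K_t=0)\le Z_t^{\rm seq}/Z_t^{\rm sim}\le\mathbb E\,c^{-4K_t},\qquad\text{so}\qquad \ln Z_t^{\rm seq}-\ln Z_t^{\rm sim}=O(\ln t).\tag{4}$$
We now work with the sequential rule.

A history ending with connectivities $q_1,\dots,q_t$ has probability $\prod_v(A)_{q_v}/\Pi_t$, where $\Pi_t=(A)_m\prod_{s<t}(W_s)_m$. Introduce
$$\varphi(y)=\sum_q\varphi_qy^q=(1-y)^{-A}g\big((1-y)^{1+a}\big),\qquad \varphi_q=z_q\frac{(A)_q}{q!}.$$
Represent each site by a factor $\varphi$ and each link by a derivative $D=d/dy$. The Leibniz rule sums over histories, and $\varphi^{(q)}(0)=(A)_qz_q$. Hence, exactly,
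$$Z_t=\frac{F_t(0)}{\Pi_t},\qquad F_1=D^m\varphi,\qquad F_{s+1}=\varphi\,D^mF_s.\tag{5}$$

Let $z$ be positive and bounded away from $0$ and $\infty$. Put
$$\rho=\int_0^1\varphi^{-1/m}dy=\beta e^{-\Lambda/m}.$$
By Stirling's formula, $\ln\Pi_t=mt\ln(mt/e\beta)+O(\ln t)$. We shall show that
$$\ln F_t(0)=mt\ln\frac{mt}{e\rho}+o(t).\tag{6}$$
For both bounds we use the curve $y(\tau)$, $0\le\tau<1$, defined by $\int_0^{y(\tau)}\varphi^{-1/m}dy=\rho\tau$, and a small fixed $\eta>0$.

For the upper bound, let $F$ have nonnegative Taylor coefficients. Then $(\varphi D^m)^kF\le D^{mk}(\varphi^kF)$ coefficientwise. Also $F^{(r)}(y)\le r!\,F(y+d)/d^r$ for $0\le y<y+d<1$.

Split the $t-1$ steps into $n$ blocks of lengths $k_j=t/n+O(1)$, numbered backwards in time. Put $y_j=y((1-\eta)j/n)$. Applying the two inequalities to each block gives
$$F_t(0)\le F_1(y_n)\prod_{j=1}^n(mk_j)!\left[\frac{\varphi(y_j)^{1/m}}{y_j-y_{j-1}}\right]^{mk_j}.$$
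For large fixed $n$, uniform continuity bounds every bracket by $n/[(1-\eta)^2\rho]$. Apply Stirling's formula, and let $t\to\infty$ and then $\eta\to0$. This gives the upper bound in (6).

For the lower bound, expand (5) starting from the youngest site:
$$F_t(0)=\sum_{q_1,\dots,q_{t-1}}F_1^{(n_{t-1})}(0)\prod_{j=1}^{t-1}\frac{n_{j-1}!}{(n_{j-1}-q_j)!}\,\varphi_{q_j}.\tag{7}$$
Here $n_0=0$, $n_j=n_{j-1}-q_j+m$ and $q_j\le n_{j-1}$. All terms are positive, and $F_1^{(n)}(0)\ge c\,n!$. Along the curve define
$$\mu(\tau)=\frac{y\varphi'(y)}{\varphi(y)},\qquad \nu(\tau)=\frac m\rho\,y\,\varphi(y)^{-1/m}.$$
Differentiation gives $\nu'=m-\mu$ and $(\nu\ln\varphi)'=(m-\mu)\ln\varphi+m\mu$. Both $\nu$ and $\nu\ln\varphi$ vanish at the ends of the curve. Therefore
$$\int_\eta^{1-\eta}(1-\mu/m)\ln\varphi\;d\tau\to-m\qquad(\eta\to0).$$

For $\eta t<j\le(1-\eta)t$, draw the $q_j$ independently from the laws $\varphi_qy^q/\varphi(y)$ with $y=y(j/t)$. These have means $\mu(j/t)$ and bounded variances. Set the other $q_j$ to zero. By Kolmogorov's inequality, with probability tending to one,
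$$n_j=t\,[\nu(j/t)+b]+o(t),\qquad b=\int_0^\eta\mu\,d\tau>0,$$
uniformly in this range of $j$. By Chebyshev's inequality we may also assume that $\sum_jq_j\ln\varphi(y(j/t))$ is within $o(t)$ of its mean.

On this event the $j$-th ratio of factorials in (7) is at least $[t\nu(j/t)]^{q_j}$. Moreover $n_{t-1}=b't+o(t)$, where $b'=\nu(1-\eta)+b+m\eta\to0$ as $\eta\to0$. Keep only these terms of (7), and use $\sum_jq_j=m(t-1)-n_{t-1}$:
$$\frac{\ln F_t(0)}t\ge m\ln\frac{mt}\rho+\int_\eta^{1-\eta}\Big(1-\frac\mu m\Big)\ln\varphi\;d\tau+b'\ln\frac{b'\rho}{em}+2\eta\ln z_0+o(1).$$
Letting $\eta\to0$ proves (6). With (4) we reach our main result.

*For both rules, all $m\ge1$ and $a>0$, and all positive $z$ bounded away from $0$ and $\infty$,*
$$\boxed{\;\lim_{t\to\infty}\frac1t\ln\mathbb E\prod_qz_q^{N_q(t)}=-m\ln\int_0^1\Big[\sum_qz_q\,p_q(u)\Big]^{-1/m}du\;}\tag{8}$$

The first derivatives of the right side at $z=1$ are the $P(q)$ of [2]. The limit is finite and smooth in any finite set of the variables $f_q=\ln z_q$. These are the hypotheses of the Gärtner–Ellis theorem, which gives a large deviation principle for finitely many counts. The Dawson–Gärtner theorem extends it to the product topology [13]. Thus *the histogram $(N_q/t)_{q\ge0}$ obeys a large deviation principle with speed $t$ and rate*
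$$I(\pi)=\sup_f\Big\{\sum_qf_q\pi_q-\Lambda(e^f)\Big\},\tag{9}$$
where $f$ ranges over finitely supported sequences. The histograms are distributions with mean at most $m$, and on this compact set the product topology is that of total variation.

For $m=1$, $\rho$ is the singularity familiar from the enumeration of increasing trees [14], so the new case of (8) is $m\ge2$. As a check, take $m=a=1$ and vary only $z_0=z$. Then
$$\Lambda=\ln\frac{(z-1)^2}{2(z-1-\ln z)},$$
which is the known result for leaves [10].

Equation (8) says nothing about connectivities that grow with $t$. To reach them, we control the remainder for complex $z$ in the norm
$$\|\zeta\|=\sup_{k\ge1}\frac1k\sum_{q<k}|\zeta_q|\le\min\Big\{\sup_q|\zeta_q|,\ \sum_q\frac{|\zeta_q|}{q+1}\Big\}.$$
The tools are a Liouville change of variable and majorant series. Assume that $\delta=\|z-1\|$ is small.

Let $\Omega=\{|w-1|<1\}$ and $\Omega_r=\{w(1+h):w\in\Omega,\ |h|<r\}$. If $u=|u|e^{i\theta}\in\Omega$, then $|u|<2\cos\theta$, and concavity gives
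$$|u|^\beta\le1-\beta+2\beta\cos\theta,\qquad\cos\beta\theta\ge1-\beta+\beta\cos\theta.$$
Hence $2\cos\beta\theta-|u|^\beta\ge1-\beta$. Fix $\eta=\eta(a)>0$ so small that this expression exceeds $(1-\beta)/2$ on $\Omega_{3\eta}$. There, with $v=|u|^\beta$, we have $|1-u^\beta|\le1-cv$, and so
$$|p_q(u)|\le C(q+1)^{A-1}v^Ae^{-cqv}\le\frac C{q+1}.\tag{10}$$
The block $2^j\le q+1<2^{j+1}$ contributes at most $C\delta(2^jv)^Ae^{-c2^jv}$ to $g-1=\sum_q(z_q-1)p_q$. Summing over $j$ gives $g=1+O(\delta)$ on $\Omega_{3\eta}$.

Introduce the variable
$$w(u)=e^{\Lambda/m}\int_0^ug^{-1/m}du'=u\,(1+O(\delta)),$$
integrating along the segment. Rouché's theorem on the disks $|u-w|\le\eta|w|$ gives an analytic inverse $u(w)=w(1+O(\delta))$ on $\Omega_\eta$, with $u(1)=1$. Put $y=1-u^\beta$, which lies in the unit disk, and $\partial=-d/dw$. Then
$$\psi:=\varphi^{1/m}=w^{-\beta a}(1+O(\delta)),\qquad D=(\rho\psi)^{-1}\partial .$$

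Set $\sigma=\partial\psi/\psi$, $\kappa=(m-1)/2$ and $H_s=\rho^{ms}\psi^{-\kappa}F_s$. The recursion (5) becomes $H_{s+1}=MH_s$, where
$$M=(\partial-\kappa\sigma)(\partial-(\kappa-1)\sigma)\cdots(\partial+\kappa\sigma)=\partial^m+\sum_{j=2}^mb_j\,\partial^{m-j}.\tag{11}$$
The term with $j=1$ cancels, and this is what keeps the remainder bounded.

Give $\partial^i\sigma$ the weight $i+1$. Then $b_j$ is a fixed polynomial of weight $j$ in $\sigma$ and its derivatives. Similarly, $H_2$ is $\psi^{-\kappa}$ times such a polynomial of weight $2m$.

Let a superscript $0$ denote the case $z=1$. There $\sigma^0=\beta a/w$, $b_j^0$ is a constant times $w^{-j}$, and
$$H_s^0=h_sw^{-\alpha_s},\qquad h_s=\beta^{ms}\Pi_s>0,\qquad\alpha_s=ms-\beta a\kappa .$$
Cauchy's estimates on disks of radius $\eta|w|/2$ show that on $\Omega$
$$|b_j-b_j^0|\le C\delta|w|^{-j},\qquad|H_2-H_2^0|\le C\delta|w|^{-\alpha_2}.$$

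Write $w=1-\xi$, so that $\partial=d/d\xi$. Let $f\ll f^*$ mean that each Taylor coefficient of $f$ in $\xi$ is bounded in modulus by that of $f^*$. If $f$ is analytic and $|f|\le|w|^{-\alpha}$ on $\Omega$, with $\alpha>1$, then $f\ll Cw^{-\alpha}$. Indeed, Cauchy's formula on $|\xi|=1-1/(n+2)$ bounds the $n$-th coefficient by $C(n+1)^{\alpha-1}$. This applies to both differences above, since $j\ge2$ and $\alpha_2\ge2$.

Suppose that $H_s-H_s^0\ll e_sh_sw^{-\alpha_s}$. We may take $e_2=C\delta$. Now
$$H_{s+1}-H_{s+1}^0=M(H_s-H_s^0)+(M-M^0)H_s^0,$$
and $\partial^kw^{-\alpha}=(\alpha)_kw^{-\alpha-k}$. Relative to $\partial^m$, every other term of (11) therefore contributes $O(s^{-2})$. For the same reason, $h_{s+1}=h_s(\alpha_s)_m(1+O(s^{-2}))$. We may thus take
$$e_{s+1}=(1+Cs^{-2})e_s+C\delta s^{-2},$$
and $e_s\le C\delta$ for all $s$. At $\xi=0$, that is, $y=0$, this gives $Z_t=(\beta/\rho)^{mt}(1+O(\delta))$. The case $t=1$ is immediate from $Z_1=z_m$. We have proved the following.

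*For the sequential rule there are $\varepsilon,C>0$, depending only on $m$ and $a$, such that for all $t\ge1$ and all complex $z$ with $\|z-1\|\le\varepsilon$,*
$$Z_t(z)=\exp\big[t\Lambda(z)+R_t(z)\big],\qquad|R_t(z)|\le C\|z-1\|.\tag{12}$$

The remainder is analytic in any finite set of variables. By Cauchy's estimates, every joint cumulant of the counts equals $t$ times the corresponding derivative of $\Lambda(e^f)$, up to an error bounded in $t$. With $x(u)=g(u)-1$ and integrals over $0<u<1$,
$$\Lambda=\int x-\frac{m+1}{2m}\int x^2+\frac1{2m}\Big(\int x\Big)^2+\dots$$
In particular, for all $q,r,t$,
$$\operatorname{Cov}(N_q,N_r)=t\Big[\delta_{qr}P(q)-\Big(1+\frac1m\Big)\int p_qp_r+\frac{P(q)P(r)}m\Big]+O\Big(\frac{\delta_{qr}}{q+1}+\frac1{(q+1)(r+1)}\Big),\tag{13}$$
where
$$\int p_qp_r=(1+a)\frac{(A)_q(A)_r}{q!\,r!}\,B(2A+1+a,\,q+r+1).$$
One beta function thus replaces the multiple sums of [8]. The factor $1+1/m$ appeared earlier in the variance of the Hill estimator [6].

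We turn to the Poisson assumption of [12], using a series method that goes back to Kerstan [15]. Let $S$ be a finite set of connectivities, and suppose that $\omega=\sum_{q\in S}(q+1)^{-1}$ is small. Put $z_q=1$ outside $S$ and $\zeta=z-1$.

Give a power series in $z$ the norm $|\cdot|_1$, the sum of the moduli of its coefficients. This norm is submultiplicative, and for a difference of generating functions it is twice the total variation distance. We have $|\zeta_q|_1=2$, so $|x(u)|_1\le C\omega$ by (10).

Let $X=\int x$. Then $e^{\tau X}$ generates independent Poisson variables $Y_q$ with means $\tau P(q)$, and
$$|x(u)e^{\tau X}|_1=\mathbb E\Big|\sum_{q\in S}p_q(u)\Big(\frac{Y_q}{\tau P(q)}-1\Big)\Big|\le\Big(\sum_{q\in S}\frac{p_q(u)^2}{\tau P(q)}\Big)^{1/2}.$$
By (10), $\int p_q^2\le CP(q)/(q+1)$. Hence $\int|x^2e^{\tau X}|_1\,du$ and $|X^2e^{\tau X}|_1$ are both at most $C\omega/\tau$.

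Expanding (3) gives $\Lambda-X=X^2\Theta_1+\int x(u)^2\Theta_2(u)\,du$, with series $\Theta_1,\Theta_2(u)$ of bounded norm. Therefore
$$|e^{t\Lambda}-e^{tX}|_1\le\sum_{n\ge1}\frac{|t(\Lambda-X)e^{tX/n}|_1^n}{n!}\le\sum_{n\ge1}\frac{(Cn\omega)^n}{n!}\le C\omega.\tag{14}$$

To bound $R_t$, take a monomial $\prod\zeta_q^{k_q}$ of degree $n\ge1$. Apply Cauchy's estimate with radii $\varepsilon(q+1)k_q/n$, and use $n^n\le e^nn!$. The coefficient of the monomial is at most
$$C\,(e/\varepsilon)^n\,n!\prod_q\frac{(q+1)^{-k_q}}{k_q!}.$$
Summing gives $|R_t|_1\le C\sum_{n\ge1}(2e\omega/\varepsilon)^n\le C\omega$. With (12) and (14) this yields
$$d_{\rm TV}\Big(\operatorname{Law}(N_q(t))_{q\in S},\ \bigotimes_{q\in S}\operatorname{Poisson}(tP(q))\Big)\le C\sum_{q\in S}\frac1{q+1}.\tag{15}$$
For $\omega$ that is not small, the bound is trivial.

The order in (15) cannot be improved. Take $S=\{q,\dots,q+k-1\}$ with $1\le k\le q$, and put $p_S=\sum_{r\in S}p_r$ and $\lambda=t\int p_S$. When $u^\beta\in[1/(3q),1/(2q)]$ we have $p_S\ge ck/q$. Consequently
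$$\chi:=\frac{\int p_S^2}{\int p_S}\in[ck/q,\,1].$$
Set $z_r=e^{i/\sqrt\lambda}$ on $S$. For large $\lambda$, (12) gives
$$\ln Z_t-tX=\chi'\,\big(1+O(\lambda^{-1/2})\big),\qquad\chi/2\le\chi'\le\chi .$$
Since $|e^{tX}|\ge e^{-1/2}$, the two characteristic functions differ by at least $ck/q$. The distance in (15) is therefore at least $ck/q$ as well.

Next we carry (15) over to the simultaneous rule. In the coupling above, flag the old and the new parent of every marked link. Suppose that a site has different trees in the two networks. The earliest link lying in only one of them is marked, and one of its two parents lies in both. So both trees contain a flag.

Let $f_s(q)$ be the expected number of flagged trees with $q$ links at time $s$, in either network. It suffices to prove that
$$f_s(q)\le C/(q+1),\tag{16}$$
because the two histograms then agree on $S$ except with probability $C\omega$.

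Write $\tilde q=q+A$ and $\nabla V(q)=V(q)-V(q-1)$, with sequences vanishing at negative $q$. In step $s$, the number of links that a site receives has $l$-th binomial moment
$$B_l=\binom ml\frac{\tilde q^{\,l}}{W_s^l}\qquad\text{or}\qquad B_l=\binom ml\frac{(\tilde q)_l}{(W_s)_l},$$
according to the rule. The master equation therefore acts by
$$T_sV=V-\frac\beta s\nabla(\tilde qV)+\sum_{l=2}^m(-\nabla)^l(B_lV).$$
For large $s$, this operator preserves inequalities on $q\le m(s+1)$, and larger connectivities do not occur. For $l\ge2$, $B_l$ is a polynomial in $\tilde q$ of degree $l$, with no constant term and with coefficients $O(s^{-2})$.

From (1), $\beta\nabla(\tilde qP)=\delta_{q0}-P$, and $\nabla^l(\tilde q^{\,j}P)=O(P)$ for $j\le l$. Thus
$$T_s(sP)+\delta_{q0}=(s+1)P\,(1+O(s^{-2})),$$
and induction gives $\mathbb EN_q(s)\le CsP(q)$.

A tree with $q$ links receives a flag in step $s$ with probability at most $C\tilde q/s^2$, and it gains at most $m$ links in that step. Hence
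$$f_{s+1}\le T_sf_s+C\tilde qP/s .$$
Take $V=L/\tilde q$, where $L(q)=\sum_{r\le q}(r+A)P(r)$ is bounded. For $j<l$ and $q\ge m$, every nonzero term in the Leibniz expansion of $\nabla^l(\tilde q^{\,j}L)$ contains a difference of $L$. This expression is therefore $O(\tilde qP)$, as it trivially is for $q<m$. It follows that $T_sV\le V-\beta\tilde qP/(2s)$ for large $s$. Induction gives $f_s\le CV$, which proves (16).

*Thus (15) holds for both rules, all $t$ and all finite $S$. For the sequential rule, take $k\le q$ consecutive connectivities starting at $q$, with $t\sum_SP$ above a fixed constant. Then the distance lies between $ck/q$ and $Ck/q$.*

In particular, for any $q\to\infty$, the count $N_q$ is asymptotically Poisson. It is asymptotically Gaussian with variance $tP(q)$ over the whole range $1\ll q\ll t^{1/\gamma}$.

Finally, consider the number $\mathcal D_t$ of distinct connectivities. It involves too many values of $q$ for (15) to apply, but (12) still does. Put
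$$Q=(c_*t)^{1/\gamma},\qquad\lambda_q=tP(q),\qquad I_q=\mathbf 1\{N_q=0\}.$$
The two rules give values of $\mathcal D_t$ differing by at most $2K_t$, and $\mathbb EK_t^2=O(\ln^2t)$. The range $q<Q^{1/3}$ contributes $o(\sqrt Q)$. So it suffices to treat the sequential rule and $Q^{1/3}\le q\le mt$.

For a set $B$ of boundedly many such connectivities, $\mathbb E\prod_{q\in B}I_q$ is $Z_t$ with $z_q=0$ on $B$ and $z_q=1$ elsewhere. Define numbers $\ell_B$ by
$$\ln\mathbb E\prod_{q\in B}I_q=\sum_{\emptyset\ne B'\subset B}\ell_{B'}.$$
Up to sign, $\ell_B$ is the integral over $[0,1]^B$ of the mixed derivative of $\ln Z_t$. In this derivative, $R_t$ contributes $O(\prod_B1/q)$ by Cauchy's estimate. The term $t\Lambda$ contributes $t$ times a sum, over partitions of $B$, of products of integrals, each of order $\int\prod p_q$ over a block. By (10),
$$\begin{aligned}\ell_q&=-\lambda_q+O\big((1+\lambda_q)/q\big),\\ \ell_{qr}&=-\Big(1+\frac1m+o(1)\Big)\,t\!\int p_qp_r+O\Big(tP(q)P(r)+\frac1{qr}\Big),\\ |\ell_B|&\le C(1+q\lambda_q)\prod_{r\in B}\frac1r\qquad\text{for any }q\in B.\end{aligned}\tag{17}$$
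The first line gives $\mathbb EI_q=e^{-\lambda_q}+O(1/q)$. Summing, we get $\mathbb E\mathcal D_t\sim\Gamma(1-1/\gamma)\,Q$, the value predicted in [12].

For $q\ne r$ we have $\operatorname{Cov}(I_q,I_r)=\mathbb EI_q\,\mathbb EI_r\,(e^{\ell_{qr}}-1)$. By (17), its modulus is at most
$$Ce^{-(\lambda_q+\lambda_r)/2}\Big[t\!\int p_qp_r+tP(q)P(r)+\frac1{qr}\Big].$$
Jensen's inequality gives $(\sum_qk_qp_q)^2\le\sum_qk_q^2p_q$ for real $k_q$. So, for any set $U$ in our range,
$$\operatorname{Var}\sum_{q\in U}I_q\le C\sum_{q\in U}\min(e^{-\lambda_q/2},\lambda_q)+C\ln^2t .$$
Take for $U$ the complement of the window $\eta Q\le q\le Q/\eta$, with $\eta$ again a free small parameter. Then the right side, divided by $Q$, vanishes as $t\to\infty$ and then $\eta\to0$.

Inside the window, $\ell_B=O(Q^{1-|B|})$ for $|B|\ge2$. We use the connectedness argument for cumulants, as in [16]. A joint cumulant of the $I_q$ with $d$ distinct indices is a polynomial in the $\mathbb EI_q$ and in the variables $e^{\ell_B}-1$, $|B|\ge2$.

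Split the indices into two nonempty groups, and set to zero all variables whose $B$ meets both. The moments then factorize, so the polynomial vanishes. Hence in every monomial the sets $B$ connect all $d$ indices, which forces $\sum(|B|-1)\ge d-1$. The cumulant is therefore $O(Q^{1-d})$. There are $O(Q^d)$ such index tuples, so every cumulant of the window sum is $O(Q)$. After centering and division by $\sqrt Q$, only the second cumulant survives.

To evaluate it, put $q=Qy$ and $u^\beta=r/Q$. Then
$$\lambda_q\to y^{-\gamma},\qquad Qp_q(u)\to\frac{r^Ay^{A-1}e^{-ry}}{\Gamma(A)},\qquad t\,du=\frac{(1+a)Q}{c_*}\,r^a\,dr,$$
and (10) justifies dominated convergence. Use (17) and let $\eta\to0$. The variance divided by $Q$ tends to
$$\Sigma^2=(2^{1/\gamma}-1)\,\Gamma\Big(1-\frac1\gamma\Big)-\Big(1+\frac1m\Big)\frac{\Gamma(A)}{\Gamma(A+1+a)}\int_0^\infty r^aG(r)^2\,dr,\tag{18}$$
where $G(r)=\Gamma(A)^{-1}\int_0^\infty v^{A-1}e^{-v-(r/v)^\gamma}dv$.

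This number is positive. With $\lambda=y^{-\gamma}$, the first term is $\int_0^\infty e^{-2\lambda}(e^\lambda-1)\,dy$. The window sum $\sum e^{-\lambda_q}N_q$ has nonnegative variance, so by (13) the subtracted term is at most $\int_0^\infty\lambda e^{-2\lambda}dy$, which is smaller. We conclude that *for both rules and all $m\ge1$, $a>0$,*
$$\frac{\mathcal D_t-\mathbb E\mathcal D_t}{(c_*t)^{1/(2\gamma)}}\ \Longrightarrow\ \mathcal N(0,\Sigma^2),\qquad\Sigma^2>0.\tag{19}$$

The Poisson picture of [12] is thus correct in narrow windows of connectivities and for the mean of $\mathcal D_t$. It would give only the first term of (18), however. The weak correlations between different counts add up and reduce the variance by a finite factor.

In conclusion, the exact distribution $P(q)$ of [2] is the first derivative of a closed formula for the fluctuations of the entire histogram. For every $m$ and every positive initial attractiveness, we have obtained the large deviations of the histogram, its Poisson approximation at large connectivities, and the Gaussian law of the number of distinct connectivities.

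One question is left open. We have proved the bounded remainder (12), and with it (13) and the sharpness of (15), for the sequential rule, which includes the model of [2] at $m=1$. For the simultaneous rule with $m\ge2$, Eq. (4) gives only an error $O(\ln t)$ at real $z$. Is that logarithm really present?

---

[1] A.-L. Barabási and R. Albert, Science **286**, 509 (1999).

[2] S. N. Dorogovtsev, J. F. F. Mendes and A. N. Samukhin, *Structure of growing networks: exact solution of the Barabási–Albert's model*, arXiv (April 2000); Phys. Rev. Lett. **85**, 4633 (2000).

[3] B. Bollobás, O. Riordan, J. Spencer and G. Tusnády, Random Struct. Algorithms **18**, 279 (2001).

[4] E. A. Grechnikov, arXiv:1108.4054.

[5] N. Ross, arXiv:1208.1558.

[6] T. Wang, *Asymptotic normality of the Hill estimator in linear preferential attachment*, arXiv:2610.24413.

[7] G. Brightwell and M. Luczak, arXiv:1012.5550.

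[8] S. Baldassarri and G. Bet, arXiv:2102.07570. For trees, see S. Resnick and G. Samorodnitsky, arXiv:1504.07328, and references therein.

[9] J. Choi and S. Sethuraman, Ann. Appl. Probab. **23**, 722 (2013). An entropy-type rate function is proposed by K. Doku-Amponsah, F. O. Mettle and E. N. N. Nortey, arXiv:1404.1205.

[10] W. Bryc, D. Minda and S. Sethuraman, Adv. Appl. Probab. **41**, 845 (2009).

[11] H. Hartle and P. L. Krapivsky, arXiv:2602.01021.

[12] P. L. Krapivsky and S. Redner, *Distinct degrees and their distribution in complex networks*, arXiv:1304.1951.

[13] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Theorems 2.3.6 and 4.6.1.

[14] F. Bergeron, P. Flajolet and B. Salvy, *Varieties of increasing trees*, Lecture Notes in Comput. Sci. **581**, 24 (1992). For coefficient bounds and quasi-power expansions, see P. Flajolet and R. Sedgewick, *Analytic Combinatorics* (Cambridge, 2009).

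[15] J. Kerstan, Z. Wahrscheinlichkeitstheorie verw. Geb. **2**, 173 (1964); B. Roos, J. Multivariate Anal. **69**, 120 (1999).

[16] V. Féray, *Weighted dependency graphs*, Electron. J. Probab. **23** (2018).
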